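# Sorting in place with almost no wasted moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed ε > 0, we sort n distinct keys deterministically, in place and in O(n log n) worst-case time, using at most εn more moves than the minimum possible for the given input. This gives (3/2+ε)n moves in the worst case, and the constant 3/2 is optimal. The best previous bound was (12+ε)n, due to Franceschini and Geffert, who left its improvement open. We also prove that the excess εn cannot be replaced by o(n), and that attaining the exact minimum in place requires Ω(n²/log n) comparisons.

## 1. Introduction

### Model

An array A[0..n−1] holds distinct keys, which can only be compared and copied. A *move* copies a key from one cell to another, so a swap is three moves. An algorithm is *in place* if it uses O(1) extra key cells and O(1) registers of O(log n) bits. Time counts comparisons, moves and register operations. We write lg for log₂.

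Let π(p) ∈ {0,…,n−1} be the rank of the key initially at position p. Munro and Raman [13] determined the minimum number of moves that sorts this input:

$$\mathrm{OPT}(\pi)=\#\{p:\pi(p)\ne p\}+\#\{\text{cycles of }\pi\text{ of length}\ge2\}.$$

Its maximum is ⌊3n/2⌋ and its average is n+O(log n). We ask how close an efficient in-place algorithm can come to it.

### Previous results

| In-place algorithm | Comparisons | Moves |
|---|---|---|
| Munro–Raman [13] (as stated in [6]) | O(n²) | ⌊3n/2⌋ |
| Munro–Raman [12] | O(n^{1+ε}) | O(n) |
| Franceschini–Geffert [6] | (2+o(1)) n lg n | (13+ε)n |
| Franceschini–Geffert [6] | (6+o(1)) n lg n | (12+ε)n |
| Franceschini [5], stable | O(n log n) | O(n) |
| Geffert–Gajdoš [7] | n lg n+O(n log log n) | (34+ε)n |
| Xu–Chick [15], randomized | n lg n+O(n) | O(n) |
| **This paper** | **O(n log n)** | **OPT+εn ≤ (3/2+ε)n** |

Xu and Chick also give a deterministic algorithm with n lg n+O(n lg^{(j)} n) comparisons and O(jn) moves, where lg^{(j)} is the j-fold iterated logarithm.

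Franceschini and Geffert [6, §4 of the arXiv version] posed the improvement of their bounds as an open problem. Later work reduced the comparisons. To our knowledge, 12+ε has remained the best worst-case constant for moves with O(n log n) comparisons.

### New results

**Theorem 1.** For every fixed ε > 0 there is a deterministic in-place algorithm that sorts n distinct keys in O(n log n) worst-case time with at most OPT(π)+εn moves.

**Theorem 2.** Suppose a deterministic in-place sorting algorithm makes at most n+s moves on average over all permutations, where s ≥ 0. Then its average number of comparisons is

$$\Omega\!\left(\frac{n^2\log n}{s+n/\log n}\right).$$

**Theorem 3.** A deterministic in-place sorting algorithm that makes at most OPT(π)+s moves on every input makes Ω(n²/((s+1) log n)) comparisons on some input.

Thus, with O(n log n) comparisons, an excess of εn over OPT is achievable for every ε > 0, and an excess of o(n) is not. The infimum of the achievable leading constants for moves is 3/2 in the worst case and 1 on average. Theorem 3 with s = 0 shows that in-place sorting with exactly minimum movement has an essentially quadratic cost.

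### Approach

We use the scheme behind QuickXsort, studied by Edelkamp, Weiß and Wild [4] and used earlier in [9, 6]. Partition around a pivot. Sort one side with an algorithm X that needs scratch space, using the other side as that space and modifying it only by swaps. Then sort the other side. We choose a very lopsided pivot, so that the scratch side is cheap to sort. We use that side both as a buffer and as a memory of Θ(n) words.

The main difficulty is to design X. To move a key only once, we must know its exact rank beforehand. But recording a pointer, a counter increment or even a mark for each key already costs Ω(n) moves. So all ranks must be computed with far fewer than n writes.

We achieve this by choosing the order in which keys are examined. Each bucket of keys owns some array positions. After finding a key in a bucket, we next examine a position owned by that bucket. This creates chains whose links need not be written down. We can follow a link backwards by going forward to a checkpoint and replaying the chain. That device is due to Hellman [8]; see also [14], and [10] for recent work on function inversion. Here we build the chains deterministically, with few writes, while the buckets are still being discovered.

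### Tools and conventions

The algorithm uses one external result.

**FG-sort [6].** Any m keys can be sorted deterministically in place in O(m log m) time with O(m) moves.

We also need a simple observation.

**Lemma 1.** If permutations π and π′ differ at d points, then OPT(π′) ≤ OPT(π)+2d.

*Proof.* At most d more points are misplaced. Every cycle of π′ that is not a cycle of π contains one of the d points. ∎

Sections 2–4 use integer constants g, t ≥ 2, chosen at the end in terms of ε. Bounds on time and registers may depend on g and t. **Constants hidden in bounds on moves, cells, simulated words and word writes are absolute.** We assume n is large in terms of g and t. Smaller inputs are sorted with OPT moves by computing π in registers.

## 2. Making a workspace

### 2.1 The partition

Divide the array into consecutive groups of g cells, the last possibly shorter. For i = 0, 1, …, swap the maximum of group i into position i. This disturbs neither later groups nor earlier maxima.

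Sort the maxima with FG-sort, and let z be the ⌊n/g²⌋-th largest of them. Call a key *small* if it is less than z, and *large* otherwise. The large keys come from exactly ⌊n/g²⌋ groups, so their number w satisfies

$$\lfloor n/g^2\rfloor\le w\le n/g .$$

Count the large keys, bring them to the last w cells with at most w swaps, and sort them with FG-sort.

Put N = n−w. The key z now stays at A[N], so one comparison tells whether a key is small. The cells after z form the *workspace*. Let π₁ be the permutation formed by the small keys in A[0..N−1]. We have made O(n/g) moves, so Lemma 1 gives

$$\mathrm{OPT}(\pi_1)\le \mathrm{OPT}(\pi)+O(n/g).\tag{1}$$

The next three tools occupy disjoint, initially sorted regions of the workspace.

### 2.2 Words with constant writing cost

**Lemma 2.** Let √n ≤ W ≤ n. With O(W) workspace cells we can simulate W words of O(log n) bits, initially zero, through any sequence of accesses containing at most W writes. Each access takes O(log n) time, and all accesses together take O(W) moves.

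*Proof.* Two adjacent cells store a bit by their relative order, as in [11]. Reading the bit costs a comparison and flipping it costs a swap.

Split each word into O(1) digits, each with D ≤ n^{1/4} possible values. It suffices to simulate W digits and W digit writes. Let ℓ = ⌈lg n⌉.

Reserve ⌈W/ℓ⌉+D consecutive *packs*. A pack consists of a *header* key, which never moves, followed by ℓ *tokens*. Using bits, store a digit label for every pack. For every digit value, also store a pointer to its current pack and a binary counter of the tokens used from that pack. This needs O((W/ℓ+D)ℓ) = O(W) bits.

Each simulated digit is a single cell, which initially holds a key smaller than all headers.

- To write v, swap the next unused token of v's current pack into the cell and increment the counter. If v has no pack, or its pack is exhausted, first open a new pack and label it v.
- To read, locate the cell's key among the headers by binary search and return the label of its pack. Return 0 if the key precedes all headers.

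Tokens are never reused. At most W/ℓ+D packs are opened, at O(ℓ) flips each. Counter increments take O(1) flips amortized. ∎

From now on, a *word* means a simulated word.

### 2.3 A dictionary

A *blank* is a large key filling an otherwise unused cell.

**Lemma 3.** Let √n ≤ M ≤ n. With O(M) cells and words we can maintain up to M small keys, each with one word of data, under two operations:

- insert a key, by swapping it with a blank;
- given a small key y, return the data of the largest stored key ≤ y, or report that there is none.

A search takes O(log n) time and no moves. All insertions together take O(M) moves and word writes, and O(M log n) time.

*Proof.* We first build a structure with O(ℓ²) amortized swaps and word accesses per insertion. This is the standard partial rebuilding method [1, 3].

For capacity M′, store a binary search tree in heap layout, with the children of cell i at 2i and 2i+1. Blanks represent absent nodes. Data and subtree sizes are kept in parallel arrays of words. Require the subtree of each child to have at most 1/2+1/ℓ times the size of its parent's subtree. The height is then lg M′+O(1), so O(M′) cells suffice. A search makes O(ℓ) comparisons and reads one word.

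After inserting a leaf, rebuild the highest violating subtree into a perfectly balanced one, by way of a scratch array. If it has k nodes, this takes O(k) swaps and word accesses and O(kℓ) time. More than k/ℓ insertions have entered that subtree since it was last built. Each insertion is therefore charged O(ℓ) swaps and word accesses at each of its O(ℓ) ancestors.

Next we add a level of grouping. Divide the stored keys into groups of consecutive keys. Each group has 2ℓ cells, in which its keys lie unsorted, and words for their data. For every group except the first, the minimum is kept in an upper dictionary instead. There its data is the address of the group, and its own data stays with the group.

A search consults the upper dictionary, scans one group and reads O(1) words. An insertion fills a blank in the appropriate group. When all 2ℓ cells are full, the largest ℓ keys form a new group, whose minimum is inserted above. This costs O(ℓ) swaps and word accesses and O(ℓ²) time. M insertions cause at most M/ℓ such splits.

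Apply the grouping twice. The tree then receives at most M/ℓ² insertions, and the stated bounds follow. ∎

### 2.4 Markers

In a third region, alternate cells hold fixed reference keys and numbered *markers*. Wherever a marker is moved, binary search among the reference keys recovers its number in O(log n) time.

To *extract* the small key at position p < N, swap it with the next unused marker. The extracted key waits in that marker's original cell until we insert it into the dictionary.

## 3. Finding the buckets with few writes

In this section, a position is an index below N.

### 3.1 The index

The dictionary keys, called *splitters*, divide the key range into *buckets*. Each bucket has a record, and the records are linked in key order. If position p holds a small key, one dictionary search finds its bucket β(p).

A *block* is an interval of t² positions. Each bucket β has a pointer to a table B_β of t² entries. Each entry is empty or is the starting position of a block. A cyclic cursor designates one entry as the bucket's *current block*. The blocks in B_β have no relation to the values of the keys stored in them.

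Each position is in one of three states:

- *untouched*: it holds its small key and has not been indexed;
- *live*: it holds its small key and has been indexed;
- *marked*: its key has been extracted and it holds a marker.

The *members* of β are the live positions p with β(p) = β.

The live and marked positions are partitioned into *chains* (p₀,…,p_k), with 0 ≤ k ≤ t. The last position of a chain is marked and the others are live. Each live position has a *code* (j,o), with 0 ≤ j,o < t². We maintain the following invariant.

> **(I)** If p is live with code (j,o), its successor on its chain is B_{β(p)}[j]+o.

For each marker we store the first position, the length and the codes of its chain. The codes take O(t log t) bits, which fit in one word for large n. So a whole chain is recorded with O(1) word writes.

**Lemma 4.** Under (I), each of the following takes O(log n) time.

(a) Decide whether a position q is untouched, and otherwise list its chain.

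(b) List the members of a bucket.

(c) Extract the key at a live position, preserving (I).

Operations (a) and (b) make no moves or word writes. Operation (c) makes O(1) of each.

*Proof.* Given a marker, we decode its chain by starting at the recorded position and applying (I) at most t times.

(a) Explore all walks of at most t steps from q, of the following kind. From an unmarked position p, a walk may step to any of the at most t⁴ positions in the blocks of B_{β(p)}. At a marked position it stops. Decode the chain of every marker reached. If q lies on a chain, (I) ensures that the marker of that chain is reached. So q is untouched exactly when none of the decoded chains contains it. There are t^{O(t)} walks, which is a constant.

(b) For each position q in the blocks of B_β, use (a) to find its predecessor p on its chain, if it has one. Report p if β(p) = β. By (I), this finds every member.

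(c) Find the chain (p₀,…,p_k) containing the given position p_i, and extract its key. Record the two chains (p₀,…,p_i) and (p_{i+1},…,p_k). All remaining live positions keep their successors and codes. ∎

### 3.2 Construction

We keep an interval of untouched positions, the *free zone*, which is initially [0,N). New blocks are cut from its left end, and starting positions of chains from its right end. Initially there is one bucket, with one block.

There are two maintenance operations.

- **Renew β.** Advance the cursor. Extract the key of every member whose code refers to the entry now under the cursor; call these extractions *evictions*. Then put a new block in that entry.
- **Split β.** Extract the median key of its members and insert it into the dictionary. Give each of the two resulting buckets a copy of the table and cursor. Then renew both.

Both operations preserve (I). A split copies every table entry, and a renewal overwrites an entry only after no member refers to it.

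While the free zone has more than 2t³ positions, perform the following *round*.

1. Take p₀ from the right end of the free zone. For i = 0,…,t−1, let p_{i+1} be an untouched position in the current block of β(p_i), different from p₁,…,p_i.
2. Extract the key at p_t, and record the chain (p₀,…,p_t) with its codes.
3. Consider each distinct bucket among β(p₀),…,β(p_{t−1}). If it has at least t³ members, split it. Otherwise, if its current block has fewer than t untouched positions, renew it.

Between rounds a second invariant holds.

> **(II)** Every bucket has fewer than t³ members. Its current block has at least t untouched positions and is current for no other bucket.

Indeed, (II) makes step 1 possible. Only the buckets considered in step 3 gain members or lose untouched positions from their current blocks. A split leaves at most (t³+t)/2 ≤ 3t³/4 members on each side. So step 3 restores (II). A round needs at most 2t new blocks and one starting position, so the free zone suffices.

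After the last round, extract every key whose position is still untouched. Each of these positions becomes a chain by itself.

**Lemma 5.** The construction extracts E ≤ 13n/t keys. It takes O(n/t) moves and word writes, and O(n log n) time.

*Proof.* A position becomes live at most once. This gives the first two of the following bounds.

- There are at most N/t rounds.
- There are at most 4N/t³ splits, since a bucket must gain at least t³/4 newly live positions between its creation and its split.
- There are at most N/t² blocks, and hence at most N/t² renewals.

*Evictions.* When a position becomes live, its code refers to the entry under the cursor. It can be evicted only at the t²-th subsequent renewal in which it takes part as a member. This holds across splits too, because splits copy the cursor. Each renewal involves fewer than t³ members. So there are at most (N/t²)·t³/t² = N/t evictions.

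*Positions untouched after the last round.* At most 2t³ lie in the free zone. Blocks retired for having fewer than t untouched positions contribute at most t·N/t² = N/t. Every other block was retired by a split or is still current. There are at most 8N/t³+1 such blocks, and they contribute at most 8N/t+t².

Adding the extractions from rounds, splits, evictions and the final step gives, for large n,

$$E\le \frac Nt+\frac{4N}{t^3}+\frac Nt+\frac{9N}{t}+2t^3+t^2\le\frac{13n}{t}.$$

Each extraction and each table update costs O(1) moves and word writes. Copying tables costs O(t²) writes per split, which is O(n/t) in total. Lemma 3 covers the dictionary. Finally, there are O(n) searches and calls to Lemma 4, each taking O(log n) time. ∎

## 4. Moving the keys: proof of Theorem 1

### 4.1 Recording destinations

The index refers to the current positions of the live keys, so it stops working once they move. We first record what will be needed.

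Insert all remaining extracted keys into the dictionary. When such an insertion divides a bucket, let both parts point to the old table, without copying or renewal. This costs O(1) further writes per insertion and preserves (I). Lemma 4 therefore still applies, and every bucket still has fewer than t³ members.

Now every small key is either a splitter or at a live position. Traverse the buckets in order and count their members. The keys of the members of β have an interval I_β of ranks. Consecutive intervals are separated by the rank of one splitter. Store the endpoints of each I_β, and store the splitter ranks r₁ < … < r_E.

For each live position p, in order of position, use Lemma 4(b) to compute the number d(p) < t³ of members of β(p) with smaller keys. Pack the values for t consecutive positions into one word, and write that word once. All these steps take O(n/t) moves and word writes.

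Define a permutation τ of [0,N) by

$$\tau(p)=\begin{cases}\min I_{\beta(p)}+d(p)&\text{if }p\text{ is live},\\ r_j&\text{if }p\text{ holds marker }j.\end{cases}$$

It agrees with π₁ at all live positions, so by Lemma 1

$$\mathrm{OPT}(\tau)\le\mathrm{OPT}(\pi_1)+2E.\tag{2}$$

As long as A[p] has not moved, τ(p) can be computed in O(log n) time from p, A[p] and the workspace alone.

### 4.2 Rotating one cycle

Let (i₀,…,i_{λ−1}) be a cycle of τ, with λ ≥ 2 and τ(i_k) = i_{k+1}, indices taken modulo λ. Suppose cells i₁,…,i_k are finished, and A[i₀] holds the key that came from i_k. Its destination i_{k+1} is kept in a register. Initially k = 0.

Follow τ through the next u = min(t, λ−1−k) unmoved cells, and remember the destination of the last. Cyclically shift the contents of i₀, i_{k+1},…,i_{k+u}. This takes u+2 moves and advances k by u. When k = λ−1, cell i₀ is finished as well. The number of moves is

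$$\lambda-1+2\left\lceil\frac{\lambda-1}{t}\right\rceil\le(\lambda+1)+\frac{2\lambda}{t}.$$

### 4.3 Finding the cycles without marks

Scan p = 0,…,N−1. Rotate the cycle through p in either of two cases:

- A[p] is marker j and r_j ≠ p;
- A[p] is a small key whose bucket β has p ∉ I_β.

A position on an already rotated cycle satisfies neither condition. So every rotation starts on an unmoved cycle.

After the scan, each marker j is at r_j, and each interval I_β holds exactly the keys of its bucket. The unrotated nontrivial cycles lie inside these intervals. Since |I_β| < t³, we can compute the remaining permutation of each interval in registers and apply it with the minimum number of moves. Altogether, applying τ costs at most

$$\mathrm{OPT}(\tau)+2N/t\tag{3}$$

moves.

### 4.4 Finishing

Sort the workspace with FG-sort. The E extracted keys now come first in it, in increasing order. Scan A[0..N−1], recognize the markers by comparison with z, and swap the extracted keys with them in order. Sort the workspace once more. The array is now sorted, and this step has cost O(n/g+n/t) moves.

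All the structures need O(n/t) words and word writes. By Lemmas 2 and 3, they fit in O(n/t) cells and cost O(n/t) moves. Taking t = Cg² for a large enough absolute constant C makes them fit in the workspace.

By (1)–(3) and Lemma 5, the total number of moves is at most

$$\mathrm{OPT}(\pi)+O(n/g)+O(n/t).$$

For a suitable g = O(1/ε), this is at most OPT(π)+εn. Every phase takes O(n log n) time, and the number of registers depends only on ε. ∎

## 5. Lower bounds

We allow a more general machine. It has c = O(1) extra key cells, initially holding a dummy key, and n^{O(1)} control states. The state specifies the next comparison or move, or halts. The next state depends only on the current state and the outcome of the comparison, if any. Hidden constants may depend on c and on the exponent, and n is large.

The proofs replay short parts of an execution from a short description, in the tradition of Borodin–Cook [2] and Yao [16]. Since our array is writable, we must first show that its contents have such a description.

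### 5.1 Executions with few extra moves

Name each key by its initial position. For a key p with π(p) ≠ p, its *delivery* is the last move that writes to cell π(p). All other moves are *extra*. Let x be the number of extra moves, and let P(θ) be the set of keys delivered by time θ.

The contents of all cells at time θ are determined by two things: the values of π on P(θ), and the ordered list of (target cell, key) pairs of the extra moves so far. A cell in π(P(θ)) holds its delivered key. Any other cell holds what the last extra move put there, or its initial contents.

An *arc* is a set {p, π(p), …, π^{j−1}(p)}. It is specified by (p,j), and is recovered by evaluating π on its own elements.

**Lemma 6.** For any times 0 = θ₀ ≤ θ₁ ≤ … ≤ θ_R, the sets P(θ_j)∖P(θ_{j−1}) can be partitioned into at most 2x+cR arcs in total.

*Proof.* Call a misplaced key *regular* if no extra move copies it. At most x misplaced keys are irregular. A regular key p is delivered directly from cell p, before that cell is ever written. In particular, it is delivered before π^{−1}(p). Hence every nontrivial cycle contains an irregular key.

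Cut the nontrivial cycles just before their irregular keys. This gives at most x paths (p₁,…,p_k), with p_{i+1} = π(p_i). The keys of each path are delivered in the order p_k,…,p₁.

Cut each path further between p_{i−1} and p_i whenever, for some j ≥ 1, we have p_i ∈ P(θ_j) and p_{i−1} ∉ P(θ_j). It remains to count these cuts. At time θ_j, cell p_i has not received its delivery. There are two possibilities.

- The cell has been the target of an extra move. This accounts for at most x cuts in total.
- The cell still holds key p_i, which then occupies two cells. All n keys must survive in n+c cells, so this accounts for at most c cuts for each j. ∎

### 5.2 Proof of Theorem 2

Let T be the average number of comparisons. We have T ≥ lg n! ≥ (n/2) lg n. We may assume s ≤ n/60 and T ≤ n lg² n, since otherwise the claim is immediate. On average n−1 keys are misplaced, so 𝔼[x] ≤ s+1.

**Step 1: many neighbours are compared before delivery.** For 0 ≤ i < ⌊n/2⌋, consider the pair of keys with ranks 2i and 2i+1. Call the pair *critical* if its keys are compared with each other before either is written into cell 2i or 2i+1.

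Consider two inputs that differ only by exchanging these two ranks. Their executions coincide until the two keys are compared, which must eventually happen. If the pair is not critical, both executions write the same one of the two keys into the same one of the two cells. On one of the inputs this is the wrong cell, so that move is extra.

Different pairs concern different cells. So the expected number of noncritical pairs is at most 2𝔼[x].

By Markov's inequality, at least half of all inputs have x ≤ 6(s+1), at most 6T comparisons, and at most 12(s+1) noncritical pairs. Call these inputs *good*. A good input has at least n/4 critical pairs.

**Step 2: revealing ranks bit by bit.** Write ranks as strings of h = ⌈lg n⌉ bits. The two keys of a pair agree in their first h−1 bits.

Each key has a *revealed prefix*, initially empty. To *evaluate* a comparison between two different input keys, repeat the following while one revealed prefix is a prefix of the other: reveal the next bit of the shorter, breaking ties by name. Comparisons with the dummy, or between copies of one key, reveal nothing. A key is *fresh* if at most h/2 of its bits are revealed.

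Let L be a positive integer constant, fixed below, and put

$$\Lambda=\lceil 96LT/n\rceil,\qquad R=\left\lfloor\frac{nh}{512\Lambda}\right\rfloor,\qquad m=R\Lambda .$$

Then L lg n ≤ Λ = O(log² n), and R = Ω(n² log n / T). It suffices to prove R = O(s+n/log n).

**Step 3: selecting windows.** Cut the execution on a good input into *windows* of Λ comparisons, the last possibly shorter. There are at most n/(16L)+1 windows.

Consider them in time order. *Select* a window if at least L critical pairs are first compared in it and have both keys currently fresh. When a window starting at time θ is selected, reveal the ranks of P(θ) in full, and then evaluate the window's comparisons. The keys of those L pairs are not in P(θ), so they are still fresh when the evaluation starts. Unselected windows reveal nothing.

Stop after a window if R windows have been selected, or if comparisons have revealed more than 16m bits in total.

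One of these stopping conditions must occur. Suppose not. Call a key *heavy* if comparisons reveal more than h/2 of its bits. Since 16m ≤ nh/32, at most n/16 keys are heavy.

Take a critical pair with no heavy key, and the window where it is first compared. Neither key was delivered before that window, so both were fresh at its start. The window was not selected, since otherwise comparisons would have revealed all h bits of both keys. Each unselected window has fewer than L such pairs. The total number of critical pairs is therefore at most

$$n/16+L\bigl(n/(16L)+1\bigr)<n/4,$$

a contradiction.

**Step 4: advice and replay.** The *advice* of a good input consists of:

- the control state at the start of each selected window;
- the arcs of Lemma 6 for those starting times, each with its window number;
- the list of extra moves, and the number of them preceding each selected window.

There are at most n^{a(s+1+R)} advice strings, where the integer constant a does not depend on L.

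Fix an advice string. We can *replay* it on any assignment of h-bit strings to the keys. For each listed window, follow its arcs, revealing the strings on them. Reconstruct the cell contents. Then run the machine from the given state for Λ comparisons or until it halts, evaluating comparisons as in Step 2. Abort if any step is undefined, for instance if two compared strings are equal, or if the machine loops.

Say that the replay *succeeds* if either

(i) comparisons reveal more than 16m bits; or

(ii) there are R windows, and each compares L disjoint pairs of keys that were fresh before its first comparison and agree in their first h−1 bits.

By Step 3, every good input succeeds with its own advice.

**Step 5: success is unlikely on random strings.** Give the keys independent uniform h-bit strings. Each newly revealed bit is then a fair coin, given the past.

For (i), call a bit revealed by a comparison a *trial* if it extends a strictly shorter prefix. A trial ends its comparison with probability 1/2. Every other bit revealed by a comparison is followed by a trial. There are at most m comparisons, so (i) requires 8m trials of which at most m end a comparison. By Hoeffding's inequality, this has probability at most exp(−9m/4) ≤ 2^{−m} ≤ n^{−LR/4}.

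For (ii), condition on everything revealed before a window's first comparison. To bound the probability for this one window, imagine exposing each key in full when it is first compared there. At most 2Λ keys are exposed. A fresh key agrees with an earlier exposed key in its first h−1 bits with conditional probability at most 2Λ·2^{1−h/2} ≤ 4Λ/√n. The L disjoint pairs require L such agreements. These have probability at most

$$(2\Lambda)^L(4\Lambda/\sqrt n)^L\le n^{-L/4}.$$

Whether a window meets its condition is determined by the bits that the replay actually reveals. So these conditional bounds multiply, and (ii) has probability at most n^{−LR/4}.

**Step 6: counting.** The random assignment is a good input with probability at least (n!/2)(2n)^{−n} ≥ 2·8^{−n}. A union bound over the advice strings gives

$$8^{-n}\le n^{\,a(s+1+R)-LR/4}.$$

With L = 8a, this yields R ≤ s+1+3n/(a lg n), as required. ∎

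### 5.3 Proof of Theorem 3

Consider the (n−1)! inputs for which π is a single cycle. On these, OPT = n+1 and x ≤ s+1. Let k = ⌈C(s+1) lg n⌉ for a large constant C. We may assume k ≤ n/20, since otherwise the bound of n−1 comparisons suffices.

Cut an initial part of the execution into ⌊n/(20k)⌋ *stages*, each ending with its k-th delivery. It suffices to find an input on which every stage makes more than n/40 comparisons.

Suppose π has a stage with at most n/40 comparisons, and fix one such stage. Let P be the set of keys delivered before it and K the set delivered during it. Let Q consist of P, K and all keys compared during the stage. Then |K| = k and |Q| ≤ n/10.

The *advice* for π consists of:

- the control state at the start of the stage;
- the arcs forming P and K;
- the list of earlier extra moves;
- the number of moves in the stage, and which of them are extra.

By Lemma 6 there are n^{O(s+1)} advice strings. Fix one of them. Call p ∈ K *loose* if π(p)+1 ∉ π(Q) ∪ {n}. We count the inputs with this advice in two cases.

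**Case 1: at least k/2 keys are loose.** For any set U of loose keys, obtain π_U by exchanging the ranks π(p) and π(p)+1 for every p ∈ U. These exchanges are disjoint. They change neither the values on P nor the relative order on Q.

From π_U and the advice we can therefore reconstruct the cell contents at the start of π's stage, and replay the stage. Its deliveries reveal K and the values of π on K. Comparing these with π_U recovers U, and then π. So the map (π,U) ↦ π_U is injective, and this case contains at most n!·2^{−k/2} inputs.

**Case 2: fewer than k/2 keys are loose.** The advice defines a procedure that queries the values of an arbitrary permutation. It follows the arcs of K, then those of P, and then replays the stage, querying every compared key. Skip repeated queries, and stop if anything is undefined. Truncate or pad to exactly q = ⌊n/10⌋ queries.

On a uniformly random permutation, the answers v₁,…,v_q form a uniformly random sequence of distinct values. Put v₀ = n.

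On an input in Case 2, the first k answers are π(K), and the answers include all of π(Q). So there are a set J ⊆ {1,…,k} of size j = ⌈k/2⌉ and a map φ: J → {0,…,q} such that

$$v_i+1=v_{\varphi(i)}\qquad\text{for all }i\in J.$$

Fix J and φ. The equations are solvable only if φ has no cycle. In that case they determine the values indexed by J from the other values. They therefore hold with probability at most (n−q)^{−j}. Summing over J and φ gives probability at most

$$2^k\left(\frac{q+1}{n-q}\right)^{j}\le 2^k\,8^{-k/2}=2^{-k/2}.$$

So this case also contains at most n!·2^{−k/2} inputs.

In total, at most n^{O(s+1)}·2·n!·2^{−k/2} single-cycle inputs have a stage with at most n/40 comparisons. For large C this is less than (n−1)!. Some input therefore needs Ω(n²/k) comparisons. ∎

## 6. Scope and remaining questions

Theorem 1 assumes distinct keys, whereas [6] allows equal keys. The constant in our running time is 2^{poly(1/ε)}, so the algorithm is of theoretical interest, and it does not improve the comparison counts of [7, 15]. Theorem 2 shows that the constant must be Ω(1/ε); its true growth remains open.

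Our results also leave open whether 3n/2+o(n) moves in the worst case are possible with O(n log n) comparisons. That requirement is weaker than OPT+o(n) moves on every input, which Theorem 2 rules out.

## References

1. A. Andersson. Improving partial rebuilding by using simple balance criteria. WADS 1989.
2. A. Borodin and S. Cook. A time-space tradeoff for sorting on a general sequential model of computation. *SIAM J. Comput.* 11, 1982.
3. G. S. Brodal, R. Fagerberg and R. Jacob. Cache oblivious search trees via binary trees of small height. SODA 2002.
4. S. Edelkamp, A. Weiß and S. Wild. QuickXsort – a fast sorting scheme in theory and practice. arXiv:1811.01259, 2018.
5. G. Franceschini. Sorting stably, in place, with O(n log n) comparisons and O(n) moves. *Theory Comput. Syst.* 40, 2007.
6. G. Franceschini and V. Geffert. An in-place sorting with O(n log n) comparisons and O(n) moves. *J. ACM* 52, 2005; arXiv:cs/0305005.
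7. V. Geffert and J. Gajdoš. In-place sorting. SOFSEM 2011.
8. M. Hellman. A cryptanalytic time-memory trade-off. *IEEE Trans. Inf. Theory* 26, 1980.
9. J. Katajainen. The ultimate heapsort. CATS 1998.
10. J. Kuszmaul and W. Kuszmaul. Dynamic and optimal function inversion in the small-time regime. arXiv:2609.20240, 2026.
11. J. I. Munro. An implicit data structure supporting insertion, deletion, and search in O(log² n) time. *J. Comput. Syst. Sci.* 33, 1986.
12. J. I. Munro and V. Raman. Sorting with minimum data movement. *J. Algorithms* 13, 1992.
13. J. I. Munro and V. Raman. Selection from read-only memory and sorting with minimum data movement. *Theor. Comput. Sci.* 165, 1996.
14. J. I. Munro, R. Raman, V. Raman and S. S. Rao. Succinct representations of permutations and functions. arXiv:1108.1983, 2011.
15. A. Z. Xu and S. J. Chick. Near-optimal in-place sorting. arXiv:2607.27040, 2026.
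16. A. C. Yao. Coherent functions and program checkers. STOC 1990.
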